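# Sharp asymptotics for pairwise-independent prophet inequalities and contention resolution on uniform matroids

Claude

*Autonomous unpublished manuscript*

## Abstract

Gupta, Hu, Kehne and Levin studied selecting at most $k$ items when the input is only pairwise independent. They gave a prophet inequality and a selectable online contention resolution scheme (OCRS) with guarantee $1-O(k^{-1/5})$, and an offline scheme with guarantee $1-O(k^{-1/3})$. We determine the optimal guarantees for all three problems, including the leading constants. They are, respectively,

$$1-(1+o(1))\sqrt{\frac{5\ln k}{32k}},\qquad 1-(1+o(1))\Big(\frac3k\Big)^{1/3},\qquad 1-\frac{1+o(1)}{2\sqrt k}.$$

The prophet algorithm knows only the marginals and works against an almighty adversary. The matching impossibility result holds even when the joint distribution and the arrival order are known. In particular, the $1-O(k^{-1/2})$ prophet inequality for independent values fails under pairwise independence.

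## 1. Problems and results

We write PI for "pairwise independent".

**Prophet inequalities.** Nonnegative PI values $W_1,\dots,W_n$ with finite means arrive one at a time. An algorithm irrevocably accepts at most $k$ of them. It is compared with $\mathrm{OPT}$, the expected sum of the $k$ largest values. An *almighty* adversary chooses the arrival order after seeing the whole input and the algorithm's coins.

**Contention resolution.** A random *active set* $R\subseteq[n]$ has PI membership events, with $x_i=\Pr[i\in R]>0$ and $\sum_i x_i\le k$. We write $x(S)=\sum_{i\in S}x_i$. As in [GHKL], a scheme knows the law of $R$. It selects at most $k$ active elements, and it is *$\gamma$-balanced* if
$$\Pr[i\text{ is selected}\mid i\in R]\ge\gamma\quad\text{for all }i.$$
An offline scheme sees all of $R$. In an OCRS the elements reveal one at a time whether they are active, and decisions are irrevocable.

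A *greedy* OCRS draws in advance a down-closed family $\mathcal F$ of sets of size at most $k$. It accepts an active element whenever the selected set stays in $\mathcal F$. It is *$\gamma$-selectable* if, for all $i$,
$$\Pr\big[\,I\cup\{i\}\in\mathcal F\text{ for all }I\subseteq R\text{ with }I\in\mathcal F\ \big|\ i\in R\,\big]\ge\gamma .$$
Such a scheme is $\gamma$-balanced against an almighty adversary.

The *loss* of a guarantee $\gamma$ is $1-\gamma$.

### Previous results

PI prophet inequalities were introduced by Caragiannis, Gravin, Lu and Wang [CGLW]. For $k=1$, Abdallah and Wajc [AW] recently placed the optimal ratio between $0.439$ and $525/1109\approx0.473$. Dughmi, Kalayci and Patel [DKP] ruled out constant guarantees for general matroids.

For large $k$, the best bounds I know of are those of Gupta, Hu, Kehne and Levin [GHKL, Theorems 1.1 and 3.1], shown in the table below.

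The known lower bounds on the loss for large $k$ come from fully independent inputs. There the optimal loss is:

- $\Theta(k^{-1/2})$ for prophet inequalities and fixed-order OCRSs [HKS, Ala, AKW];
- $\Theta(\sqrt{\log k/k})$ for OCRSs against an almighty adversary [HKS, DW];
- $e^{-k}k^k/k!\sim1/\sqrt{2\pi k}$ for offline schemes (see [KS]).

### New results

Put
$$\varepsilon_k=\sqrt{\frac{5\ln k}{32k}},\qquad c_k=\Big(\frac3k\Big)^{1/3}.$$

| PI problem | Loss in [GHKL] | Optimal loss (this paper) |
|---|---|---|
| Prophet inequality | $O(k^{-1/5})$ | $(1+o(1))\,\varepsilon_k$ |
| Selectable OCRS | $O(k^{-1/5})$ | $(1+o(1))\,c_k$ |
| OCRS, known fixed order | $O(k^{-1/5})$ | $(1+o(1))\,\varepsilon_k$ |
| OCRS, unknown fixed order | $O(k^{-1/5})$ | $\Theta(\sqrt{\log k/k})$ |
| Offline scheme | $O(k^{-1/3})$ | $(1+o(1))/(2\sqrt k)$ |

All asymptotics are as $k\to\infty$, uniformly in $n$ and the distribution.

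**Theorem 1 (prophet inequality).**

(a) There is an algorithm that knows only the marginals and obtains expected value at least $(1-(1+o(1))\varepsilon_k)\,\mathrm{OPT}$ against an almighty adversary.

(b) There are PI instances on which every online algorithm obtains at most $(1-(1-o(1))\varepsilon_k)\,\mathrm{OPT}$, even if it knows the joint law and the fixed arrival order.

**Theorem 2 (selectability).**

(a) There is a $(1-c_k-O(k^{-4/9}))$-selectable greedy OCRS.

(b) There are PI instances on which every OCRS, greedy or not, has loss at least $c_k-O(k^{-1/2})$ against an almighty adversary.

**Theorem 3 (fixed-order and offline schemes).** The optimal worst-case loss of a balanced scheme is:

(a) $(1+o(1))\varepsilon_k$ if the order is fixed and known;

(b) $\Theta(\sqrt{\log k/k})$ if the order is fixed but unknown;

(c) between $\frac1{2\lceil\sqrt k\rceil}$ and $\frac1{2\sqrt k}$ offline, for every $k\ge1$.

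Theorems 1 and 2 are the main results. Together they show that the route of [GHKL], through selectable schemes, cannot give the optimal prophet inequality. We make no claims about running time. Apart from $\varepsilon_k$ and $c_k$, parameters are local to each proof.

## 2. Two standard tools

The first tool is Scarf's mean–variance bound [Sca].

**Lemma 4.** If $\mathbb EZ=0$, $\operatorname{Var}Z\le v$ with $v>0$, and $s\ge0$, then
$$\mathbb E(Z-s)^+\le\frac{v}{2(\sqrt{v+s^2}+s)}\le\min\Big\{\frac v{4s},\frac{\sqrt v}2\Big\}.$$

*Proof.* We have $2\,\mathbb E(Z-s)^+=\mathbb E|Z-s|-s\le\sqrt{v+s^2}-s$. ∎

The second is the usual symmetric construction of PI distributions (see [GHKL, AW]), here with several groups.

**Lemma 5.** Let $n\ge2$. Let $N_1,\dots,N_d\in\{0,\dots,n\}$ be uncorrelated, with means $m_j$ and variances $m_j-m_j^2/n$. Take $d$ groups of $n$ elements. In group $j$, activate the first $N_j$ elements of an independent uniformly random permutation. Then the activation events are PI.

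*Proof.* An element of group $j$ is active with probability $m_j/n$. Two elements of group $j$ are both active with probability $\mathbb E[N_j(N_j-1)]/(n(n-1))=m_j^2/n^2$. For elements of distinct groups $j,l$, the probability is $\mathbb E[N_jN_l]/n^2=m_jm_l/n^2$. ∎

## 3. The prophet algorithm: Theorem 1(a)

We first accept items fractionally and then round online. The value lost is always bounded by a random variable that does not depend on the arrival order. This is why an almighty adversary does no harm.

### 3.1 Setup

We may assume $n\ge k$. Let $\nu$ be the sum of the laws of the $W_i$. With independent uniform $\xi_i\in[0,1]$, define
$$U_i=\nu((W_i,\infty))+\xi_i\,\nu(\{W_i\}),\qquad w(u)=\inf\{t\ge0:\nu((t,\infty))\le u\}.$$
The $U_i$ are PI, and $w$ is nonincreasing. Apply the randomized probability integral transform to the mixture $\nu/n$. It shows that the laws of the $U_i$ sum to Lebesgue measure on $(0,n)$, and that $W_i=w(U_i)$ almost surely. Hence, for integrable $g$,
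$$\mathbb E\sum_i g(U_i)=\int_0^n g,\qquad \operatorname{Var}\sum_i g(U_i)\le\int_0^n g^2. \tag{1}$$
In particular,
$$\mathrm{OPT}\le k\,w(k)+\mathbb E\sum_i(W_i-w(k))^+=\int_0^k w=:B .$$
We may assume $B>0$. Theorem 1(a) follows from the next statement.

**Proposition 6.** Fix $\eta\in(0,1/2]$. For all $k\ge k_0(\eta)$, there is an algorithm that knows only $\nu$ and has expected value at least $(1-(1+8\eta)\varepsilon_k)B$ against an almighty adversary.

Implicit constants in the proof may depend on $\eta$. Put
$$L=\ln k,\qquad \varepsilon=\varepsilon_k,\qquad b=\sqrt k,\qquad K=k-(1+\eta)\varepsilon k .$$
For large $k$ we have $1<b<\eta k<K$. Also,
$$\frac L{32\varepsilon}+\frac L{8\varepsilon}=\varepsilon k,\qquad \frac1\varepsilon=O(\sqrt k),\qquad \sqrt k=o(\varepsilon k). \tag{2}$$

Items with $U_i>K$ are rejected. The others fall into three ranges. In each range we assign an acceptance fraction $y_i\in[0,1]$ online. The *usage* of a range is $\sum y_i$, and its *lost value* is $\sum(1-y_i)W_i$, where both sums run over the items of that range.

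### 3.2 Top range: $U_i\le1$

Accept the first $\lceil1/\varepsilon\rceil$ such items in full and reject the rest. The usage is $O(\sqrt k)$.

An item is rejected only if there are at least $1/\varepsilon$ other top items. So the lost value is at most
$$Z_1=\varepsilon\sum_{i\ne j}W_i\,\mathbf 1\{U_i\le1\}\,\mathbf 1\{U_j\le1\}.$$
By pairwise independence and (1),
$$\mathbb EZ_1\le\varepsilon\int_0^1w. \tag{3}$$

### 3.3 Middle range: $1<U_i\le b$

Here we reject as much as a quadratic potential can pay for. Define
$$V=\int_0^bw,\qquad f(u)=\sqrt{w(u)+\eta V/b},\qquad \mu=\int_1^bf .$$
Since $w(1)\le V$, on $(1,b]$ we have
$$f_-:=\sqrt{\eta V/b}\ \le\ f\ \le\ \sqrt{2V}=:f_+ .$$
Cauchy–Schwarz gives $\mu\le\sqrt{2bV}$.

Write $f_i=f(U_i)$. When a middle item $i$ arrives, let $F$ be the sum of $f_j$ over the earlier middle items, and set
$$y_i=\int_F^{F+f_i}\Big(\frac1{f_i}-\frac{2\varepsilon(z-\mu)^+}{f_i^2}\Big)^+dz\ \in[0,1]. \tag{4}$$
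The intervals of integration tile $[0,F_*]$, where $F_*$ is the sum of $f_i$ over all middle items.

*Lost value.* Since $W_i\le f_i^2$,
$$(1-y_i)W_i\le\int_F^{F+f_i}2\varepsilon(z-\mu)^+\,dz .$$
Summing, the lost value is at most $Z_2=\varepsilon(F_*-\mu)^2$. By (1), $\mathbb EF_*=\mu$ and
$$\mathbb EZ_2\le\varepsilon\int_1^bf^2\le\varepsilon\int_1^bw+\eta\varepsilon B. \tag{5}$$

*Usage.* Put $t=z-\mu$. The integrand in (4) has three properties:

- it is always at most $1/f_-$;
- for $t>0$ it is at most $\max_{\lambda}(\lambda-2\varepsilon t\lambda^2)=1/(8\varepsilon t)$;
- it vanishes for $t\ge f_+/(2\varepsilon)$.

Therefore the usage is at most
$$\frac{\mu+f_-/(2\varepsilon)}{f_-}+\int_{f_-/(2\varepsilon)}^{f_+/(2\varepsilon)}\frac{dt}{8\varepsilon t}
\le b\sqrt{\frac2\eta}+\frac1{2\varepsilon}+\frac{\ln(2b/\eta)}{16\varepsilon}
=\frac L{32\varepsilon}+O(\sqrt k). \tag{6}$$

### 3.4 Bulk range: $b<U_i\le K$

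We use a continuum of reservoirs indexed by $a\in(0,K)$. Item $i$ is spread uniformly over the reservoirs $a<U_i$, offering $1/U_i$ to each. The total offered to reservoir $a$ is
$$\Lambda(a)=\sum_{i:\ \bar a<U_i\le K}\frac1{U_i},\qquad\text{where }\bar a=\max(a,b).$$
By (1), $\operatorname{Var}\Lambda(a)\le1/\bar a$. Give reservoir $a$ the capacity $C(a)=\mathbb E\Lambda(a)+s(a)$, where
$$s(a)=\frac1{4\eta\varepsilon b}\quad(a\le b),\qquad s(a)=\frac1{4\varepsilon a}\quad(a>b).$$

When $i$ arrives, each reservoir $a<U_i$ takes $y_i(a)$, the minimum of $1/U_i$ and its remaining capacity. Set $y_i=\int_0^{U_i}y_i(a)\,da\in[0,1]$.

*Usage.* The integral $\int_0^K\Lambda$ is the number of bulk items, whose mean is $K-b$. So the usage is at most
$$\int_0^KC=K-b+\frac1{4\eta\varepsilon}+\frac{\ln(K/b)}{4\varepsilon}\le K+\frac L{8\varepsilon}+O(\sqrt k). \tag{7}$$

*Lost value.* Reservoir $a$ turns away exactly $(\Lambda(a)-C(a))^+$, all of it from items of value at most $w(\bar a)$. So the lost value is at most
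$$Z_3=\int_0^Kw(\bar a)\,(\Lambda(a)-C(a))^+\,da .$$
By Lemma 4, $\mathbb E(\Lambda(a)-C(a))^+$ is at most $\eta\varepsilon$ for $a\le b$, and at most $\varepsilon$ for $a>b$. For $a\ge\eta k$ it is also at most $1/(2\sqrt{\eta k})$, which is at most $\eta\varepsilon$ for large $k$. Since $w(\bar a)\le w(a)$,
$$\mathbb EZ_3\le\varepsilon\int_b^{\eta k}w+\eta\varepsilon B. \tag{8}$$

### 3.5 Rounding and conclusion

Middle and bulk items have value at most $w(1)\le B$. Reject those of value at most $B/k^2$. This loses at most $Z_4=(B/k^2)\,|\{i:U_i\le K\}|$, and $\mathbb EZ_4\le B/k$.

Split $(B/k^2,B]$ into $O(\log k)$ classes, within each of which values differ by a factor of at most $1+\eta$. In each class, keep the number of accepted items equal to the ceiling of the running sum of the $y_i$. This can be done online, because the ceiling rises by at most one per arrival.

Rounding adds at most one to the usage per class. A class has at most $\sum(1-y_i)$ rejections, so its lost value grows by a factor of at most $1+\eta$.

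By (2), (6) and (7), the number of accepted items is always at most
$$K+\varepsilon k+O(\sqrt k)=k-\eta\varepsilon k+O(\sqrt k)\le k$$
for large $k$. So the algorithm is feasible.

In every arrival order, the accepted value is at least
$$\sum_{i:\,U_i\le K}W_i-(1+\eta)(Z_1+Z_2+Z_3)-Z_4 .$$
The first term has mean $B-\int_K^kw$. Since $w$ is nonincreasing,
$$\int_K^kw\le\frac{k-K}{(1-\eta)k}\int_{\eta k}^kw\le(1+4\eta)\,\varepsilon\int_{\eta k}^kw .$$
Together with (3), (5) and (8), this bounds the expected shortfall from $B$ by
$$(1+4\eta)\varepsilon\int_{\eta k}^kw+(1+\eta)\Big(\varepsilon\int_0^{\eta k}w+2\eta\varepsilon B\Big)+\frac Bk\ \le\ (1+8\eta)\varepsilon B$$
for large $k$. This proves Proposition 6. ∎

## 4. The matching instance: Theorem 1(b)

The instance is a multiscale version of the classical two-item prophet example. Groups of increasing value arrive in turn. Until a random time $T$, every group has a surplus of active items. The values are chosen so that a slot reserved for any group's surplus is worth 1 in expectation. The main task is to make the group sizes uncorrelated.

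Fix $\eta\in(0,1/4)$ and let $k\to\infty$. Implicit constants may depend on $\eta$. Put
$$L=\ln k,\qquad q=1-\eta,\qquad p_j=q^j,\qquad r=\eta\sqrt{\frac k{10L}},\qquad J=\frac{(1/2-\eta)L}{\ln(1/q)} .$$
The groups are indexed by $\mathcal A\cup\mathcal B$, where
$$\mathcal A=\{j\ge1:p_j\ge k^{-1/2+\eta}\},\qquad \mathcal B=\{j\ge 1:k^{-1+\eta}\le p_j\le k^{-1/2}\}.$$
Each of these sets has $J+O(1)$ elements. Let $d=|\mathcal A|+|\mathcal B|=O(L)$.

### 4.1 The surpluses

Let $T$ be a nonnegative integer random variable with $\Pr[T\ge j]=p_j$, and let $I_j=\mathbf 1\{T\ge j\}$. Define
$$D_j=\frac{4r}\eta\,(I_j-qI_{j-1}),\qquad v_j=\frac{16r^2p_j}\eta\qquad(j\in\mathcal A),$$
$$D_j=r\,(I_j-p_j),\qquad v_j=\frac{4r^2p_j}\eta\qquad(j\in\mathcal B).$$
Each $D_j$ has mean zero. On the event $T\ge j$ it equals a constant $D_j^*$, namely $4r$ for $j\in\mathcal A$ and $r(1-p_j)$ for $j\in\mathcal B$.

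**Lemma 7.** For large $k$, $\operatorname{Cov}(D)\preceq(1+\eta)\operatorname{diag}(v_j)$.

*Proof.* Let $\Gamma_{jl}=\operatorname{Cov}(D_j,D_l)/\sqrt{v_jv_l}$. We bound its three blocks.

- For $j\in\mathcal A$, the $D_j$ are martingale differences, and $\operatorname{Var}(I_j-qI_{j-1})=\eta p_j$. So the $\mathcal A\times\mathcal A$ block is the identity.
- For $j,l\in\mathcal B$, we have $0\le\operatorname{Cov}(D_j,D_l)\le r^2p_{\max(j,l)}$, so $0\le\Gamma_{jl}\le\frac\eta4q^{|j-l|/2}$. The row sums of this block are at most $\frac\eta4\cdot\frac{1+\sqrt q}{1-\sqrt q}=\frac{(1+\sqrt q)^2}4\le1$.
- For $j\in\mathcal A$ and $l\in\mathcal B$, we have $\operatorname{Cov}(D_j,D_l)=r\,\mathbb E[D_jI_l]=4r^2p_l$. So $\Gamma_{jl}=\frac\eta2\sqrt{p_l/p_j}\le k^{-\eta/2}$.

Thus all absolute row sums of the symmetric matrix $\Gamma$ are at most $1+dk^{-\eta/2}\le1+\eta$. The same bound holds for its eigenvalues. ∎

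### 4.2 Exact pairwise independence

Put $m_j=(1+\eta)v_j+1=\Theta(kp_j/L)$ and $n=k^2$. By Lemma 7, the matrix
$$\Sigma=\operatorname{diag}(m_j-1)-\operatorname{Cov}(D)$$
is positive semidefinite. We add three kinds of noise. All the underlying random variables are independent of each other and of $T$.

1. Let $G=\Sigma^{1/2}\sigma$, with $\sigma$ uniform on $\{\pm1\}^d$. Then $|G_j|\le\sqrt{d\,\Sigma_{jj}}\le\sqrt{dm_j}$. The vector $Y=m+D+G$ has mean $m$ and covariance $\operatorname{diag}(m_j-1)$.
2. Round $Y_j$ to $\lfloor Y_j+\xi_j\rfloor$, with $\xi_j$ uniform on $[0,1)$. Given $Y$, the rounding errors are independent and centered. So the means and the off-diagonal covariances do not change, and the $j$th variance grows by some $\beta_j\in[0,1/4]$.
3. Add a symmetric $H_j\in\{-1,0,1\}$ of variance $1-\beta_j-m_j^2/n$. This number lies in $[0,1]$ for large $k$.

The resulting integers
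$$N_j=\lfloor m_j+D_j+G_j+\xi_j\rfloor+H_j$$
are uncorrelated, with means $m_j$ and variances $m_j-m_j^2/n$.

Next we check their range. Since $m_j=\Omega(k^\eta/L)$, the total noise is at most $\sqrt{dm_j}+2=o(m_j)$ in absolute value. For $j\in\mathcal A$ we have $D_j\ge-4r/\eta=-o(m_j)$, because $m_j=\Omega(k^{1/2+\eta}/L)$. For $j\in\mathcal B$ we have $D_j\ge-rp_j=-o(m_j)$. Hence, for large $k$ and in every outcome,
$$N_j\ge0,\qquad \sum_jN_j\le\sum_j(2m_j+4r)=O(k/L+rL)<k .$$
So Lemma 5 applies and gives groups with PI activation events.

**The instance.** First, $k$ items of deterministic value 1 arrive. Then the groups arrive in increasing order of $j$. An item of group $j$ has value $1/p_j$ if it is active, and value 0 otherwise. All values are PI.

The prophet takes every active group item and fills up with unit items. Therefore
$$\mathrm{OPT}=k+\sum_jm_j\,(1/p_j-1). \tag{9}$$

### 4.3 Bounding every online algorithm

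Let $\omega$ consist of all randomness other than $T$: the noise, the permutations in Lemma 5, and the algorithm's coins. For fixed $\omega$, consider the *reference run*, in which $T$ exceeds every group index.

In the reference run, let $N_j^*$ be the number of active items in group $j$, and let $a_j$ be the number of these that are accepted. Let $a_0$ be the number of accepted unit items. These quantities depend only on $\omega$, and
$$a_0+\sum_ja_j\le k,\qquad \mathbb EN_j^*=m_j+D_j^* .$$

The actual run always accepts $a_0$ unit items. If $T\ge j$, it agrees with the reference run through the end of group $j$. In that case it rejects $N_j^*-a_j$ items of value $1/p_j$. The event $T\ge j$ has probability $p_j$ and is independent of $\omega$. So the algorithm's expected value satisfies
$$\mathrm{ALG}\le\mathbb Ea_0+\sum_j\Big(\frac{m_j}{p_j}-\mathbb E[N_j^*-a_j]\Big)\le\mathrm{OPT}-\sum_jD_j^*=\mathrm{OPT}-(5+o(1))\,rJ .$$

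Since $\eta\le\ln(1/q)\le\eta/(1-\eta)$,
$$(1-2\eta)(1-\eta)\frac L{2\eta}\le J\le\frac L{2\eta}.$$
Also $\sum_j1/p_j=O(k^{1-\eta})$. Thus (9) gives
$$\mathrm{OPT}\le k+(1+\eta)\frac{20r^2J}\eta+o(k)\le(2+\eta+o(1))\,k .$$
Combining these estimates,
$$1-\frac{\mathrm{ALG}}{\mathrm{OPT}}\ge(1-o(1))\,\frac{(1-2\eta)(1-\eta)}{1+\eta/2}\cdot\frac5{4\sqrt{10}}\sqrt{\frac Lk}.$$
Now $5/(4\sqrt{10})=\sqrt{5/32}$, and $\eta$ is arbitrary. This proves Theorem 1(b). ∎

## 5. The optimal selectable scheme: Theorem 2

### 5.1 The scheme

We keep the idea of [GHKL] of giving "bad" elements their own bucket. There are three changes. We bound the mass of bad elements by a covariance argument, we randomize the subsampling rate, and we use a third bucket.

**Lemma 8.** Let $F$ be an event with $\Pr[F]\le p$, possibly depending on extra randomness. Let $t>0$. If $\Pr[F\mid i\in R]\ge p+t$ for all $i\in S$, then $x(S)\le p/t^2$.

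*Proof.* By Cauchy–Schwarz and pairwise independence,
$$t\,x(S)\le\operatorname{Cov}(|R\cap S|,\mathbf 1_F)\le\sqrt{x(S)\,p}.\qquad∎$$

*Proof of Theorem 2(a).* Let $k$ be large, and put
$$c=c_k,\qquad\delta=k^{-4/9},\qquad h=\lceil3\delta k\rceil .$$
Note that $c=3^{1/3}\delta^3k$ and $3^{1/3}<3/2$.

Draw $\theta\in[0,c]$ with $\Pr[\theta\le t]=t^2/c^2$, so that $\mathbb E\theta=2c/3$. Given $\theta$, put each element into a set $Q$ independently with probability $1-\theta-8\delta$. Let
$$F_0=\{|R\cap Q|>k-2h\}.$$

*Step 1: $F_0$ is rare.* Let $N=|R|$ and $Z=|R\cap Q|-(1-\theta-8\delta)N$. If $N\le(1+\theta)k$ and $Z\le\delta k$, then
$$|R\cap Q|\le(1-7\delta)k\le k-2h .$$
Since $\mathbb EN\le k$ and $\operatorname{Var}N\le k$,
$$\Pr[N>(1+\theta)k]\le\frac{\mathbb E[((N-k)^+)^2]}{c^2k^2}\le\frac1{c^2k}=\frac c3 .$$
Given $(\theta,R)$, the variable $Z$ is a centered binomial with variance at most $(c+8\delta)N$. Hence
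$$\Pr[Z>\delta k]\le\frac{c+8\delta}{\delta^2k}\le2\delta .$$
So $\Pr[F_0]\le c/3+2\delta\le c$.

*Step 2: the exceptional sets are small.* Define
$$S_1=\{i:\Pr[F_0\mid i\in R]>c/3+3\delta\}.$$
Lemma 8 gives $x(S_1)\le c/\delta^2\le h/2$. By Chebyshev's inequality, the event $F_1=\{|R\cap S_1|>h\}$ has probability at most $2/h\le c/2$. Define
$$S_2=\{i\in S_1:\Pr[F_1\mid i\in R]>c\}.$$
Lemma 8, with $p=2/h$ and $t=c/2$, gives $x(S_2)\le8/(hc^2)$. Both $S_1$ and $S_2$ are deterministic.

*Step 3: the family.* Let $\mathcal F$ consist of the sets $I$ such that
$$I\setminus S_1\subseteq Q,\qquad|I\setminus S_1|\le k-2h,\qquad|I\cap(S_1\setminus S_2)|\le h,\qquad|I\cap S_2|\le h .$$
This family is down-closed, and its members have size at most $k$. Condition on $i\in R$, and consider when the selectability event for $i$ can fail.

- If $i\notin S_1$, failure requires $i\notin Q$ or $F_0$. This has probability at most $(2c/3+8\delta)+(c/3+3\delta)=c+11\delta$.
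- If $i\in S_1\setminus S_2$, failure requires $F_1$. This has probability at most $c$.
- If $i\in S_2$, failure requires $h$ other active elements in $S_2$. By pairwise independence and Markov's inequality, this has probability at most $x(S_2)/h\le8/(hc)^2=O(k^{-4/9})$, which is at most $c$.

So the scheme is $(1-c-11\delta)$-selectable. ∎

### 5.2 The impossibility result

Dinev and Weinberg [DW] proved the analogous result for independent inputs. Our adversary likewise exploits its knowledge of $R$ to put a target element in a bad position. Pairwise independence allows a much heavier tail for $|R|$.

*Proof of Theorem 2(b).* Let $k$ be large, and put $z=c_kk=(3k^2)^{1/3}$ and $d=\lfloor z\rfloor-2$. Let $D$ take each of the values $1,\dots,d$ with probability $1/k$, and let $D=0$ otherwise. Then
$$\mathbb ED=O(k^{1/3}),\qquad\operatorname{Var}D\le\frac{(d+1)^3}{3k}\le\frac{(z-1)^3}{3k}\le k-2 .$$

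Put $g=\lceil\mathbb ED\rceil$, $m=k-g+\mathbb ED\in(k-1,k]$ and $n=k^2$. The number $m-m^2/n-\operatorname{Var}D$ lies in $[0,k]$. So there is an independent symmetric $H\in\{0,\pm\lceil\sqrt k\rceil\}$ with this variance. Set
$$N=k-g+D+H .$$
By Lemma 5, a uniformly random $N$-subset $R$ of $[n]$ is PI, and $\sum_i x_i=m\le k$. Moreover,
$$N\ge k'+D,\qquad\text{where }k'=k-g-\lceil\sqrt k\rceil=k-O(\sqrt k).$$

Fix an OCRS that is $\gamma$-balanced against every almighty adversary. Let $N_{\max}$ be the largest possible value of $N$. Feed the OCRS a uniformly random sequence of $N_{\max}$ distinct elements, all active. Let $a_t$ be the probability that it accepts the $t$th element. Then $\sum_ta_t\le k$. Put $b_t=\min_{s\le t}a_s$, and choose $\tau(t)\le t$ with $a_{\tau(t)}=b_t$.

*Adversary $i$* presents the active elements first. If $i\in R$, it puts $i$ in position $\tau(N)$ and orders the other active elements uniformly at random.

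Given $N$, suppose the target $i$ is chosen uniformly from $R$. Then the first $N$ arrivals form a uniformly random sequence of distinct active elements. So the target is accepted with probability $b_N$. Summing the guarantee for $i$ against adversary $i$ over all $i$ gives $\gamma m\le\mathbb E[Nb_N]$. Since $b_t$ is nonincreasing,
$$(1-\gamma)k\ge\mathbb E[N(1-b_N)]\ge k'\,(1-\mathbb E\,b_{k'+D}). \tag{10}$$

Put $\beta=b_{k'}$ and $\kappa=(d+k'-k)/k=c_k-O(k^{-1/2})$. We have $k'\beta+\sum_{j=1}^db_{k'+j}\le\sum_ta_t\le k$. Therefore
$$\mathbb E\,b_{k'+D}=\Big(1-\frac dk\Big)\beta+\frac1k\sum_{j=1}^db_{k'+j}\le1-\kappa\beta .$$
Also $\mathbb E\,b_{k'+D}\le\beta$. The minimum of these two bounds is at most $1/(1+\kappa)$. By (10),
$$1-\gamma\ge\frac{k'}k\cdot\frac\kappa{1+\kappa}=c_k-O(k^{-1/2}).\qquad∎$$

## 6. Fixed-order and offline schemes: Theorem 3

Parts (a) and (c) use the minimax argument of [CVZ, LS]. Fix the law of $R$, and in the online case fix the order. There are finitely many deterministic selection rules. By the minimax theorem, a $\gamma$-balanced mixture of them exists if the following holds:

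> (∗) For every $y\in\mathbb R_{\ge0}^n$, some rule selects expected $y$-weight at least $\gamma\sum_ix_iy_i$.

### 6.1 Known order

Apply Proposition 6 to $W_i=y_i\mathbf 1\{i\in R\}$, and discard any inactive items that it accepts. Here $\nu((0,\infty))\le k$, so $B=\sum_ix_iy_i$. This gives (∗) with loss $(1+o(1))\varepsilon_k$.

For the converse, take the instance of Section 4 and ignore all but $\lfloor k-\sum_jm_j\rfloor$ of the unit items. Call a remaining item active if its value is positive. The marginals then sum to at most $k$. By (9), a $\gamma$-balanced OCRS gives an online algorithm for the original instance with value at least $\gamma(\mathrm{OPT}-1)$. Since $\mathrm{OPT}\ge k$, the bound of Section 4 gives $1-\gamma\ge(1-o(1))\varepsilon_k$. ∎

### 6.2 Unknown order

The impossibility result follows from part (a). For the scheme, let $k$ be large and put
$$\alpha=\sqrt{\frac{\log_2k}k},\qquad s=\frac2\alpha,\qquad K=k-(s+2)\log_2k,\qquad J=\lfloor\log_2K\rfloor .$$
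Let $M_j=K2^{-j}$ for $1\le j\le J$. Then $1\le M_J<2$ and $\sum_jM_j>K-2$.

First keep each active element independently with probability $(K-2)/k=1-O(\alpha)$. This preserves pairwise independence. From now on, $R$ and $x$ refer to the thinned set, so $\sum_i x_i\le K-2$.

Bucket $j$ has capacity $\lceil M_j+1+s\rceil$. The capacities sum to at most $k$. Each arriving element is routed to a bucket by a fresh coin. It is accepted if it is active and that bucket is not full. The routing probabilities will depend only on the law of $R$ and the order so far. They are therefore deterministic once the order is fixed.

The *load* of bucket $j$ is $\sum_ix_i\Pr[i\text{ is routed to }j]$, summed over the arrivals so far. The bucket is *open* while its load is less than $M_j$. We route only to open buckets, so the load never exceeds $M_j+1\le2M_j$. The events "$i$ is active and routed to $j$" are PI. By Lemma 4, at all times,
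$$\mathbb E[\text{number of active elements rejected at bucket }j]\le\frac{2M_j}{4s}=\frac{\alpha M_j}4. \tag{11}$$

We maintain the invariant that the open buckets form a nonempty interval $\{l,\dots,J\}$.

*Routing.* When $i$ arrives, compute
$$\rho_j=\Pr[\text{bucket }j\text{ is now full}\mid i\in R].$$
Bucket $J$ has load less than 2. Pairwise independence and Markov's inequality give $\rho_J\le2/s=\alpha$. Let $j\ge l$ be the least index with $\rho_j\le\alpha$.

- If $j=l$, route $i$ to $l$.
- Otherwise, call $i$ a *$j$-jumper*. Route it to $j-1$ with probability $\alpha/\rho_{j-1}<1$, and to $j$ with the remaining probability.

In both cases, given $i\in R$, the element $i$ is rejected with probability at most $2\alpha$.

*The invariant is preserved.* A $j$-jumper $i$ is active and rejected at bucket $j-1$ with probability exactly $\alpha x_i$. By (11), the $j$-jumpers so far, including the current element, have total $x$-mass at most $M_{j-1}/4$.

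Closed buckets never reopen. So a bucket $j>l$ has only received $j$-jumpers and $(j+1)$-jumpers. Its load is at most $M_{j-1}/4+M_j/4<M_j$, and it stays open. Thus only bucket $l$ can close. Finally, the buckets cannot all be closed, since the total load is at most $K-2<\sum_jM_j$.

Including the thinning, the loss is $O(\alpha)$. ∎

### 6.3 Offline

This part follows quickly from the standard tools. For nonempty $S\subseteq[n]$, put $m=x(S)$ and $s=k-m$. Then
$$\sqrt{m+s^2}+s\ge\sqrt m+s\ge\sqrt k,$$
because $\sqrt k-\sqrt m=s/(\sqrt k+\sqrt m)\le s$. Lemma 4 gives
$$\mathbb E\min(|R\cap S|,k)\ge\Big(1-\frac1{2\sqrt k}\Big)x(S).$$
Integrate this over the level sets $S=\{i:y_i>t\}$. It follows that selecting the $k$ heaviest active elements satisfies (∗) with loss $1/(2\sqrt k)$.

For the converse, let $a=\lceil\sqrt k\rceil\le k$ and $n\ge2k$. Apply Lemma 5 to $N=k+H$, where $H\in\{0,\pm a\}$ is symmetric with variance $k-k^2/n$. The expected number of active elements is $k$. Any scheme rejects at least $\mathbb EH^+=(k-k^2/n)/(2a)$ of them in expectation. So its loss is at least $(1-k/n)/(2a)$. Now let $n\to\infty$. ∎

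The one leading constant in the table that we leave undetermined is the one for an unknown fixed order.

## References

- **[AKW]** P. Azar, R. Kleinberg, S. M. Weinberg. Prophet inequalities with limited information. SODA 2014. arXiv:1307.3736.
- **[Ala]** S. Alaei. Bayesian combinatorial auctions: expanding single buyer mechanisms to many buyers. FOCS 2011.
- **[AW]** S. Abdallah, D. Wajc. Price of ignorance in pairwise-independent prophet inequalities. arXiv:2612.01408, 2026.
- **[CGLW]** I. Caragiannis, N. Gravin, P. Lu, Z. Wang. Relaxing the independence assumption in sequential posted pricing, prophet inequality, and random bipartite matching. WINE 2021.
- **[CVZ]** C. Chekuri, J. Vondrák, R. Zenklusen. Submodular function maximization via the multilinear relaxation and contention resolution schemes. SIAM J. Comput., 2014. arXiv:1105.4593.
- **[DKP]** S. Dughmi, Y. H. Kalayci, N. Patel. Limitations of stochastic selection problems with pairwise independent priors. STOC 2024. arXiv:2310.05240.
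- **[DW]** A. Dinev, S. M. Weinberg. Simple and optimal online contention resolution schemes for $k$-uniform matroids. ITCS 2024. arXiv:2309.10078.
- **[GHKL]** A. Gupta, J. Hu, G. Kehne, R. Levin. Pairwise-independent contention resolution. IPCO 2024; Mathematical Programming, 2025. Theorem numbers refer to arXiv:2406.15876.
- **[HKS]** M. Hajiaghayi, R. Kleinberg, T. Sandholm. Automated online mechanism design and prophet inequalities. AAAI 2007.
- **[KS]** D. Kashaev, R. Santiago. A simple optimal contention resolution scheme for uniform matroids. arXiv:2105.11992.
- **[LS]** E. Lee, S. Singla. Optimal online contention resolution schemes via ex-ante prophet inequalities. ESA 2018.
- **[Sca]** H. Scarf. A min-max solution of an inventory problem. In *Studies in the Mathematical Theory of Inventory and Production*, Stanford University Press, 1958.
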